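# A short proof of q-deformed orthosymplectic Howe duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae and Kwon proved a $q$-analogue of Howe duality for the pairs $(\mathfrak{spo},O_\ell)$ and $(\mathfrak{osp},Sp_{2\ell})$, in which an $\imath$quantum group replaces the classical group. We give a short proof for all parity sequences. The two actions commute because the generators on one side are built from multiplication maps, one invariant tensor, and adjoints. The decomposition then follows from the classical one by positivity at $q=1$.

## 1. Introduction

**Previous results.** The classical duality is due to Howe [Ho], and its explicit decomposition in the super case to Cheng and Zhang [CZ]. Noumi, Umeda and Wakayama [NUW] quantized the pair $(\mathfrak{sl}_2,O_\ell)$. Sartori and Tubbenhauer [ST] quantized the four non-super dualities by a web calculus, and Wenzl [We] treated spin representations.

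The general theorem is due to Bae and Kwon [BK, Theorem 4.8], and theirs is the only proof of it that I know. They prove commutativity by comparing coefficients in two appendices. They obtain the decomposition using super duality, Watanabe's highest weight theory for $\imath$quantum groups [Wa], and a comparison of characters.

**What is new.** The proof below uses none of these tools and no lemma of [BK].

- Commutativity follows from one formula for the generator $f_0$ (Lemma 4).
- Semisimplicity, the classical limits and irreducibility follow from one orthogonality argument. In the exceptional orthogonal case, the classical Hodge star gives the splitting (Section 5).
- The formula for $f_0$ also gives the long Serre relations of type $C$ without expanding them (Section 6).

We also obtain a multiplicity-free refinement, part (4) of the theorem, which is not stated in [BK].

**Borrowed ideas.** Writing type $A$ generators as a split followed by a merge comes from [CKM]. Inserting a coideal invariant on one side of a tensor product appears in [NUW] and [ST]. Our Hermitian form is the sesquilinear version of the form in [BK, §3.4]. The use of adjoints for coideal subalgebras goes back to Letzter [Le]; see also [BW].

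**Inputs.** Apart from textbook facts, we use the classical duality (§2.4), the coideal property (2.3), and the constructions of algebras and modules that predate [BK] (§2.2).

## 2. Setting and statement

### 2.1. The Fock space

Let $\mathbb K=\mathbb C(q^{1/2})$, $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $[a,b]_c=ab-cba$. Fix $n\ge4$ and $\epsilon\in\{0,1\}^n$, with $n_0$ zeros and $n_1$ ones. Put $q_t=q$ if $\epsilon_t=0$, and $q_t=-q^{-1}$ if $\epsilon_t=1$. Let $(G,r)$ be $(O_\ell,\ell)$ with $\ell\ge2$, or $(Sp_{2\ell},2\ell)$ with $\ell\ge1$.

The space $\mathcal F$ has a basis $|M\rangle$ indexed by $r\times n$ matrices $M=(m_{st})$ of nonnegative integers, with $m_{st}\le1$ when $\epsilon_t=1$. It carries the following operators:

- $x_{st}$ raises $m_{st}$ by one, and gives zero if the result is not allowed;
- $\partial_{st}$ multiplies by $[m_{st}]$ and then lowers $m_{st}$ by one;
- $\kappa_{st}$ multiplies by $q_t^{m_{st}}$.

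Cutting a matrix into rows or into columns gives
$$\mathcal F=\mathcal W^{\otimes r}=S_1\otimes\cdots\otimes S_n .$$
On a single row or column we omit the fixed index. Let $\mathcal F_d$ be the finite-dimensional span of the matrices with column sums $d=(d_1,\dots,d_n)$.

### 2.2. The action on rows

The type $X\in\{C,D\}$ is determined by the table below. Put $\nu=1$ for $X=C$ and $\nu=2$ for $X=D$. The simple roots are $\alpha_0=-\delta_1-\delta_\nu$ and $\alpha_i=\delta_i-\delta_{i+1}$ for $1\le i<n$.

The generalized quantum group $\mathcal U=\mathcal U_X(\epsilon)$ (see [KOS] and [BK, §2.1]) has generators $e_i,f_i$ for $0\le i<n$, and a torus of elements $k_\mu$, $\mu\in\bigoplus_t\mathbb Z\delta_t$. Write $k_i=k_{\alpha_i}$ and $\mathbf q(\mu,\mu')=\prod_tq_t^{\mu_t\mu'_t}$. The Chevalley relations are
$$k_\mu e_ik_\mu^{-1}=\mathbf q(\mu,\alpha_i)e_i,\qquad k_\mu f_ik_\mu^{-1}=\mathbf q(\mu,\alpha_i)^{-1}f_i,\qquad [e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},$$
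with denominator $q^2-q^{-2}$ when $X=C$ and $i=0$. There are also Serre relations, which matter only in Section 6. The $k_\mu$ are grouplike, and
$$\Delta e_i=e_i\otimes1+k_i\otimes e_i,\qquad \Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i. \tag{2.1}$$

On one row $\mathcal W$, the type $A$ subalgebra has the standard action
$$e_i=x_i\partial_{i+1},\qquad f_i=x_{i+1}\partial_i\quad(i\ge1),\qquad k_{\delta_t}=q^{1/2}\kappa_t .$$
A *block* $\mathscr W$ is one row if $G=O_\ell$, and two consecutive rows if $G=Sp_{2\ell}$. Primes refer to the second row. On a block, $e_0$ and $f_0$ act as follows.

| Case | $G$ | $\epsilon_1$ | $X$ | $e_0$ | $f_0$ |
|---|---|---|---|---|---|
| 1 | $O$ | 0 | $C$ | $[2]^{-2}\partial_1^2$ | $-x_1^2$ |
| 2 | $O$ | 1 | $D$ | $\partial_1\partial_2$ | $-x_1x_2$ |
| 3 | $Sp$ | 1 | $C$ | $\partial_1\partial_1'$ | $-x_1x_1'$ |
| 4 | $Sp$ | 0 | $D$ | $\partial_2\partial_1'-(q\kappa_2\kappa_1')^{-1}\partial_1\partial_2'$ | $x_1x_2'-q\kappa_1\kappa_2'x_2x_1'$ |

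Then $\mathcal U$ acts on $\mathcal F=\mathscr W^{\otimes\ell}$ by (2.1), with weight spaces $\mathcal F_d$.

These are the actions of [BK]. Case 2 includes their sign twist $\psi$, and the factor $q^{1/2}$ produces their $k_0$. Cases 1, 2 and 4 were known to define modules before [BK], by work of Hayashi [Ha], Machida, and Kwon–Lee–Okado [KLO]; see the attributions in [BK, §3.1]. Case 3 was introduced in [BK], so we verify it in Section 6.

### 2.3. The action on columns

Let $\mathbf U=U_q(\mathfrak{sl}_r)$, with generators $\mathsf e_j,\mathsf f_j,\mathsf k_j^{\pm1}$ and coproduct as in (2.1). It acts on each column by
$$\mathsf e_j=x_j\partial_{j+1},\qquad \mathsf f_j=x_{j+1}\partial_j,\qquad \mathsf k_j=q^{m_j-m_{j+1}}, \tag{2.2}$$
and hence on $\mathcal F$. The $\imath$quantum group $\mathbf U^\imath\subset\mathbf U$, with the parameters of [BK], has the following generators.

- For $G=O_\ell$: the elements $B_j=\mathsf f_j-q^{-1}\mathsf e_j\mathsf k_j^{-1}$ for all $j$.
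- For $G=Sp_{2\ell}$: the elements $\mathsf e_j,\mathsf f_j,\mathsf k_j^{\pm1}$ for odd $j$, and, for even $j$,
$$B_j=\mathsf f_j-qT_j\mathsf k_j^{-1},\qquad T_j=[\mathsf e_{j+1},[\mathsf e_{j-1},\mathsf e_j]_{q^{-1}}]_{q^{-1}}.$$

It is a right coideal [Ko, Proposition 5.2]:
$$\Delta(\mathbf U^\imath)\subset\mathbf U^\imath\otimes\mathbf U. \tag{2.3}$$

For $G=O_\ell$, define $\sigma|M\rangle=(-1)^{m_{11}+\dots+m_{1n}}|M\rangle$. This involution anticommutes with $B_1$ and commutes with the other $B_j$. Put $\mathcal B=\mathbf U^\imath\rtimes\langle\sigma\rangle$. For $G=Sp_{2\ell}$, put $\mathcal B=\mathbf U^\imath$.

### 2.4. The classical duality

Realize $G$ as the stabilizer of the tensor $\bar\omega=\sum\bar\omega_{su}v_s\otimes v_u\in\mathbb C^r\otimes\mathbb C^r$, where
$$\bar\omega=\sum_sv_s\otimes v_s\quad(G=O_\ell),\qquad \bar\omega=\sum_a(v_{2a-1}\otimes v_{2a}-v_{2a}\otimes v_{2a-1})\quad(G=Sp_{2\ell}).$$
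Let $\mathfrak k$ be its Lie algebra. The map $\xi$ of [BK] is the change of basis to this realization.

Let $P$ be the polynomial superalgebra in variables $z_{st}$ of parity $\epsilon_t$, graded by column degrees $d$. The operators
$$\sum_sz_{st}\frac{\partial}{\partial z_{st'}}+\frac r2(-1)^{\epsilon_t}\delta_{tt'},\qquad \sum_{s,u}\bar\omega_{su}z_{st}z_{ut'},\qquad \sum_{s,u}\bar\omega_{su}\frac{\partial}{\partial z_{st}}\frac{\partial}{\partial z_{ut'}}$$
span the orthosymplectic Lie superalgebra $\mathfrak g$. The space $P_d$ has weight $\mathrm{wt}(d)=\sum_t\big(d_t+\frac r2(-1)^{\epsilon_t}\big)\delta_t$.

Let $\Pi$ be the set of partitions $\lambda$ with $\lambda_{n_0+1}\le n_1$ that satisfy $\lambda_1'+\lambda_2'\le\ell$ for $O_\ell$, or $\lambda_1'\le\ell$ for $Sp_{2\ell}$. The classical theorem ([Ho]; [CZ, Theorems 5.1 and 5.2]) says that
$$P\cong\bigoplus_{\lambda\in\Pi}V^\lambda\otimes V_G(\lambda). \tag{2.4}$$
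The $V_G(\lambda)$ are pairwise non-isomorphic simple $G$-modules. The $V^\lambda$ are simple $\mathfrak g$-modules with distinct highest weights $\mathrm{wt}(d(\lambda))$. Here $d(\lambda)$ is the highest weight, for the ordering $\epsilon$, of the polynomial $\mathfrak{gl}(n_0|n_1)$-module of shape $\lambda$. For $\epsilon=(1^n)$ it is $\lambda'$.

Call $\lambda$ *exceptional* if $G=O_\ell$ and $\lambda_1'=\ell/2$. In that case $V_G(\lambda)\otimes\det\cong V_G(\lambda)$, and $V_G(\lambda)$ is a sum of two non-isomorphic simple $\mathfrak k$-modules. Otherwise $V_G(\lambda)$ is simple over $\mathfrak k$ [CZ, §2].

### 2.5. The theorem

Let $\mathcal V^\lambda$ be the simple highest weight $\mathcal U$-module whose highest weight vector $\mathbf v_\lambda$ has the weight of $\mathcal F_{d(\lambda)}$. Put $H_\lambda=\operatorname{Hom}_{\mathcal U}(\mathcal V^\lambda,\mathcal F)$.

Let $\mathbf A\subset\mathbb K$ be the local ring at $q^{1/2}=1$, with maximal ideal $\mathfrak m$. A bar denotes reduction modulo $\mathfrak m$. We use three lattices:

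- $\mathcal F_{\mathbf A}$, spanned by the $|M\rangle$ and preserved by all the generators above;
- $\mathcal V^\lambda_{\mathbf A}$, spanned by the vectors $f_{i_1}\cdots f_{i_k}\mathbf v_\lambda$;
- $H_{\lambda,\mathbf A}=\{\rho\in H_\lambda:\rho(\mathbf v_\lambda)\in\mathcal F_{\mathbf A}\}$.

Since $\mathcal U$ is defined with ordinary commutators, its *classical limit* involves signs. One gives $\bar{\mathcal F}_d$ the weight $\mathrm{wt}(d)$, and multiplies $\bar e_i,\bar f_i$ by signs depending only on the weight, so that they satisfy the Chevalley relations of $\mathfrak g$. This is the role of the twist $\tau$ in [BK]. We will show that such signs exist and that the choice does not matter.

**Theorem.** *The actions of $\mathcal U$ and $\mathcal B$ on $\mathcal F$ commute, and the following hold.*

1. *Evaluation gives an isomorphism $\bigoplus_{\lambda\in\Pi}\mathcal V^\lambda\otimes H_\lambda\cong\mathcal F$ of $(\mathcal U,\mathbf U^\imath)$-modules.*
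2. *It restricts to an isomorphism of lattices, and its classical limit is (2.4) as a $(\mathfrak g,\mathfrak k)$-module. The limits of $\mathcal V^\lambda$ and $H_\lambda$ are $V^\lambda$ and $V_G(\lambda)$.*
3. *The $\mathbf U^\imath$-module $H_\lambda$ is simple unless $\lambda$ is exceptional. In that case it is a sum of two non-isomorphic simple modules.*
4. *The $\mathcal B$-modules $H_\lambda$ are absolutely simple, pairwise non-isomorphic, and independent of $\epsilon$.*

Parts (1)–(3) are the main theorem of [BK], with one correction. For even $\ell$, the condition for simplicity is printed there as $\lambda_\ell=0$, and it should read $\lambda_1'\ne\ell/2$. Indeed, for $O_2$ the partition $(1,0)$ gives $\mathbb C^2$, which splits, while $(1,1)$ gives $\det$.

## 3. Adjoints

Extend complex conjugation to $\mathbb K$ by fixing $q^{1/2}$. Give $\mathcal F$ the Hermitian form for which the $|M\rangle$ are orthogonal, with
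$$\langle M|M\rangle=\prod_{s,t}q^{m_{st}(m_{st}-1)/2}[m_{st}]!\,.$$
Its reduction is positive definite. Every nonzero vector has a multiple in $\mathcal F_{\mathbf A}\setminus\mathfrak m\mathcal F_{\mathbf A}$, so the form is anisotropic. From the definition,
$$\kappa^*=\kappa,\qquad x^*=\kappa\partial,\qquad\partial^*=x\kappa^{-1}. \tag{3.1}$$

**Lemma 1.** *We have $\mathsf e_j^*=q^{-1}\mathsf f_j\mathsf k_j$ and $e_i^*=c_if_ik_i$, with $c_i\in\mathbf A^\times$. Hence the images of $\mathbf U$ and $\mathcal U$ are closed under adjoints.*

*Proof.* An identity $e^*=cfk$ passes to tensor products, because $k^*=k$ and $\Delta(fk)=fk\otimes1+k\otimes fk$.

On one row, (3.1) gives $c_i=q_i^{-1}$ for $i\ge1$. On one block, it gives $c_0=-[2]^{-2},\,-q,\,-q^2,\,-q$ in Cases 1–4. For example, in Case 4 put $a=q\kappa_1\kappa_2'$ and $b=q\kappa_2\kappa_1'$. Then $k_0=(ab)^{-1}$ and
$$e_0^*=qx_2x_1'b^{-1}-qx_1x_2'(ab)^{-1}=-qf_0k_0 .$$

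On one column we may read $\kappa$ as $q^m$ in (3.1), since for $\epsilon_t=1$ only its value at $m=0$ matters. This gives the formula for $\mathsf e_j^*$. ∎

**Lemma 2.** *The image of $\mathcal B$ is closed under adjoints.*

*Proof.* By Lemma 1, $\mathsf f_j^*=q^{-1}\mathsf e_j\mathsf k_j^{-1}$. For $O_\ell$ this gives $B_j^*=-B_j$, and clearly $\sigma^*=\sigma$.

For $Sp_{2\ell}$ only the $B_j$ need checking. For $h=j\pm1$ put $\phi_h(y)=[y,\mathsf f_h]_{q^{-1}}\mathsf k_h$. These two maps commute and preserve $\mathbf U^\imath$. Suppose $y$ commutes with $\mathsf f_h$ and $\mathsf k_hy=q^{-1}y\mathsf k_h$, and put $y'=[\mathsf e_h,y]_{q^{-1}}$. Then
$$[y',\mathsf f_h]=-y\mathsf k_h^{-1},\qquad (y')^*=q^{-1}[y^*,\mathsf f_h]\mathsf k_h .$$
Since $\mathsf k_j^{-1}\mathsf f_h=q^{-1}\mathsf f_h\mathsf k_j^{-1}$, these become
$$\phi_h(y'\mathsf k_j^{-1})=-q^{-1}y\mathsf k_j^{-1},\qquad (y'\mathsf k_j^{-1})^*=q^{-1}\phi_h\big((y\mathsf k_j^{-1})^*\big).$$
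Apply each identity twice, with $\Phi=\phi_{j-1}\phi_{j+1}$. We get $\Phi(qT_j\mathsf k_j^{-1})=\mathsf f_j^*$ and $(qT_j\mathsf k_j^{-1})^*=\Phi(\mathsf f_j)$. Hence $B_j^*=-\Phi(B_j)$. ∎

## 4. The actions commute

### 4.1. The type A generators

Let $V$ be the degree one part of a column. It is the vector representation of $\mathbf U$, with orthonormal basis $v_1,\dots,v_r$.

The column $S_t$ is the usual $q$-symmetric or $q$-exterior algebra of $V$. Its relations are $v_sv_u=q_tv_uv_s$ for $s<u$, together with $v_s^2=0$ if $\epsilon_t=1$. They span a $\mathbf U$-submodule of $V\otimes V$, so multiplication is $\mathbf U$-linear. In the basis $|m\rangle=v_r^{m_r}\cdots v_1^{m_1}$ the action is (2.2).

Write $\kappa_{>s}=\prod_{u>s}\kappa_u$, and similarly for other ranges. Left and right multiplication by $v_s$ are
$$L_s=x_s\kappa_{>s},\qquad R_s=x_s\kappa_{<s}.$$
By (3.1), $L_s^*=\kappa_{\ge s}\partial_s$. Put also $Y_s=\kappa_{>s}^{-1}\partial_s$. For $i\ge1$, the coproduct (2.1) gives
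$$e_i=\kappa_{\ge1,\,i+1}^{-1}\sum_sR_{si}L_{s,i+1}^*,\qquad f_i=\sum_sY_{si}L_{s,i+1}. \tag{4.1}$$

The first sum is the composite
$$S_i\otimes S_{i+1}\longrightarrow S_i\otimes V\otimes S_{i+1}\longrightarrow S_i\otimes S_{i+1}$$
of the adjoint of the multiplication $V\otimes S_{i+1}\to S_{i+1}$ with the multiplication $S_i\otimes V\to S_i$. By Lemma 1, adjoints of $\mathbf U$-linear maps between tensor products of columns are $\mathbf U$-linear. The prefactor in (4.1) and the $k_\mu$ are scalars on each $\mathcal F_d$, so they too commute with $\mathbf U$.

Thus $e_i$ commutes with $\mathbf U$ for $i\ge1$. Taking adjoints, so does $f_i$.

### 4.2. The remaining generators

Put $w_{su}=v_s\otimes v_u-qv_u\otimes v_s$ for $s<u$. Define $\omega=\sum\omega_{su}v_s\otimes v_u$ by
$$\omega=\sum_{s=1}^rq^{r-s}v_s\otimes v_s\quad(G=O_\ell),\qquad \omega=\sum_{a=1}^\ell q^{r-2a}w_{2a-1,2a}\quad(G=Sp_{2\ell}).$$

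**Lemma 3.** *The algebra $\mathbf U^\imath$ acts on $\omega$ by the counit.*

*Proof.* For $O_\ell$, put $y=q^{-1}v_{j+1}\otimes v_j+v_j\otimes v_{j+1}$. Then $B_j$ sends $v_j\otimes v_j$ to $y$ and $v_{j+1}\otimes v_{j+1}$ to $-qy$. It kills the other summands of $\omega$.

For $Sp_{2\ell}$, the generators of odd index act trivially on every $w_{2a-1,2a}$. So for even $j$, the element $T_j$ acts on these vectors as $\mathsf e_{j+1}\mathsf e_{j-1}\mathsf e_j$. Hence
$$B_jw_{j-1,j}=w_{j-1,j+1},\qquad B_jw_{j+1,j+2}=-q^2w_{j-1,j+1},$$
and $B_j$ kills the other summands. In both cases $B_j\omega=0$. ∎

From now on, $L_s$ and $Y_s$ without a column index act on the first column.

**Lemma 4.** *Let $\theta=1$ if $X=C$, and $\theta=f_1$ if $X=D$. Then on $\mathcal F$,*
$$f_0=\gamma\sum_{s,u}\omega_{su}\,L_s\,\theta\,L_u,$$
*where $\gamma=-1,\,-1,\,[2]^{-1},\,1$ in Cases 1–4.*

*Proof.* By (2.1), the block ending in row $s$ contributes to $f_0$ its table entry times $q^{r-s}Z_s$, where $Z_s=\kappa_{>s,1}\kappa_{>s,\nu}$. We compare block by block, using $f_1=\sum_bY_bL_{b2}$ and
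$$L_sY_s=[m_{s1}],\qquad Y_sL_s=\partial_{s1}x_{s1},\qquad Y_bL_s=q_1^{\operatorname{sgn}(b-s)}L_sY_b\quad(b\ne s).$$
In Cases 3 and 4 the block has rows $u=s-1$ and $s$.

*Case 1.* We have $L_s^2=x_{s1}^2Z_s$.

*Case 2.* Here $L_s^2=0$ and $L_sY_sL_s=L_s$. So $L_sf_1L_s=L_sL_{s2}=x_{s1}x_{s2}Z_s$.

*Case 3.* We have $L_uL_s-qL_sL_u=-[2]L_sL_u=-[2]x_{u1}x_{s1}Z_s$.

*Case 4.* Here $L_uL_s=qL_sL_u$. Using $[m]-q[m+1]=-q^{m+1}$ and $[m+1]-q[m]=q^{-m}$, we get
$$L_uY_bL_s-qL_sY_bL_u=\begin{cases}-q\kappa_{u1}L_s&b=u,\\ \kappa_{s1}^{-1}L_u&b=s,\\ 0&\text{otherwise.}\end{cases}$$
Therefore
$$L_uf_1L_s-qL_sf_1L_u=\kappa_{s1}^{-1}L_uL_{s2}-q\kappa_{u1}L_sL_{u2}=(x_{u1}x_{s2}-q\kappa_{u1}\kappa_{s2}x_{u2}x_{s1})Z_s .$$

In each case, multiplying by $\gamma$ gives the table entry times $Z_s$. ∎

Let $\pi:V\otimes\mathcal F\to\mathcal F$ be left multiplication into the first column. Lemma 4 says that $\gamma^{-1}f_0$ is the composite
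$$\mathcal F\xrightarrow{\ \omega\otimes-\ }V\otimes V\otimes\mathcal F\xrightarrow{\ 1\otimes\theta\pi\ }V\otimes\mathcal F\xrightarrow{\ \pi\ }\mathcal F .$$
The last two maps are $\mathbf U$-linear by §4.1. The first is $\mathbf U^\imath$-linear, since (2.3) and Lemma 3 give
$$b(\omega\otimes y)=\sum b_{(1)}\omega\otimes b_{(2)}y=\omega\otimes by\qquad(b\in\mathbf U^\imath).$$
So $f_0$ commutes with $\mathbf U^\imath$.

For $O_\ell$, every generator of $\mathcal U$ preserves the parity of each row sum, and so commutes with $\sigma$. Thus $f_0$ commutes with $\mathcal B$, and by Lemmas 1 and 2 so does $e_0$. Hence **$\mathcal U$ and $\mathcal B$ commute.**

## 5. The decomposition

### 5.1. The operators at q = 1

Identify $\bar{\mathcal F}$ with $P$ by sending $|M\rangle$ to $\prod_{t=1}^n(z_{rt}^{m_{rt}}\cdots z_{1t}^{m_{1t}})$, with factors in increasing order of $t$. Then $\mathsf e_j$ and $\mathsf f_j$ reduce to the natural actions of the matrix units $\mathsf E_{j,j+1}$ and $\mathsf E_{j+1,j}$.

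For $O_\ell$, the elements $\bar B_j=\mathsf E_{j+1,j}-\mathsf E_{j,j+1}$ generate $\mathfrak k$, and $\bar\sigma$ is a reflection.

For $Sp_{2\ell}$, the elements $\bar{\mathsf e}_{2a-1},\bar{\mathsf f}_{2a-1}$ are root vectors of $\mathfrak k$ for $\pm2\varepsilon_a$. The element $\bar B_{2a}=\mathsf E_{2a+1,2a}+\mathsf E_{2a-1,2a+2}$ is a root vector for $\varepsilon_a+\varepsilon_{a+1}$. These generate $\mathfrak k$.

In both cases, therefore, a subspace of $P_d$ is stable under the reduced generators of $\mathcal B$ exactly when it is $G$-stable.

Next, $\bar L_{st}$ and $\bar Y_{st}$ act on $P_d$ as $z_{st}$ and $\partial/\partial z_{st}$, up to a sign that depends only on $t$ and $d$. Put
$$F_i=\sum_sz_{s,i+1}\frac{\partial}{\partial z_{si}}\quad(i\ge1),\qquad F_0=\sum_{s,u}\bar\omega_{su}z_{s1}z_{u\nu},\qquad E_i=F_i^*.$$
Since $z_{st}^*=\partial/\partial z_{st}$, these are the simple root vectors of $\mathfrak g$. By (4.1), the four formulas in the proof of Lemma 4, and Lemma 1:

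> $(\dagger)$ The operators $\bar e_i,\bar f_i$ equal $E_i,F_i$, up to nonzero constants and signs depending only on the weight.

In particular, the signs required in §2.5 exist.

### 5.2. Reduction of submodules

For a subspace $N\subset\mathcal F_d$, let $N_{\mathbf A}=N\cap\mathcal F_{\mathbf A}$, and let $\bar N$ be its image in $P_d$. Since $\mathbf A$ is a discrete valuation ring, $N_{\mathbf A}$ is a direct summand of $\mathcal F_d\cap\mathcal F_{\mathbf A}$. So $\bar N=N_{\mathbf A}/\mathfrak mN_{\mathbf A}$ and $\dim\bar N=\dim N$. If $N$ is a $\mathcal B$-submodule, then $\bar N$ is a $G$-submodule.

**Lemma 5.** *Let $N,N'$ be $\mathcal B$-submodules of weight spaces, with $\bar N$ simple over $G$. Then $N$ is absolutely simple, and $N\cong N'$ implies $\bar N\cong\bar N'$. The same holds for $(\mathbf U^\imath,\mathfrak k)$ in place of $(\mathcal B,G)$.*

*Proof.* The reduced generators generate $\operatorname{End}(\bar N)$ by Burnside's theorem. So the generators generate $\operatorname{End}(N_{\mathbf A})$ by Nakayama's lemma.

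Rescale an isomorphism $N\to N'$ so that it maps $N_{\mathbf A}$ into $N'_{\mathbf A}$ and has nonzero reduction. The reduction is injective because $\bar N$ is simple, and it is bijective by dimension. ∎

### 5.3. Proof of the theorem

**Step 1: the $\mathcal U$-decomposition.** Every $\mathcal U$-submodule of $\mathcal F$ is graded. By Lemma 1 and anisotropy, its orthogonal complement is a complementary submodule. So $\mathcal F$ is semisimple.

Each $e_i$ lowers the nonnegative integer $\sum_tt\,d_t$, so every simple summand is a highest weight module. By the Chevalley relations, such a module is determined by its highest weight, and its highest weight line is the joint kernel of the $e_i$. Thus, as $(\mathcal U,\mathcal B)$-modules,
$$\mathcal F\cong\bigoplus_d\mathcal V(d)\otimes H(d),\qquad H(d)=\{y\in\mathcal F_d:e_iy=0\text{ for all }i\}, \tag{5.1}$$
where $\mathcal V(d)$ is the simple module whose highest weight is that of $\mathcal F_d$. Evaluation at $\mathbf v_\lambda$ identifies $H_\lambda$ with $H(d(\lambda))$.

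**Step 2: each multiplicity space is zero or simple.** By $(\dagger)$, $\overline{H(d)}$ is a $G$-submodule of the joint kernel of the $E_i$ in $P_d$. By (2.4), that kernel is $V_G(\lambda)$ if $d=d(\lambda)$ for some $\lambda\in\Pi$, and is zero otherwise.

So only the $H_\lambda$ occur in (5.1). If $H_\lambda\ne0$, then $\bar H_\lambda$ is the whole kernel $V_G(\lambda)$. By Lemma 5, the nonzero $H_\lambda$ are absolutely simple and pairwise non-isomorphic. By (5.1), each $\mathcal F_d$ is a direct sum of copies of them. Lemma 5 now gives:

> $(\ddagger)$ Every simple $\mathcal B$-submodule $N\subset\mathcal F_d$ is isomorphic to some $H_\lambda$, and then $\bar N\cong V_G(\lambda)$.

**Step 3: no $H_\lambda$ vanishes.** By Lemma 2, $\mathcal F_d$ is an orthogonal direct sum of simple $\mathcal B$-submodules $N_1,\dots,N_k$. Their reductions are orthogonal for a positive definite form. By dimension, $P_d=\bigoplus_a\bar N_a$.

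Every $V_G(\lambda)$ with $\lambda\in\Pi$ occurs in some $P_d$, so it is isomorphic to some $\bar N_a$. By $(\ddagger)$, $H_\lambda\ne0$. This proves (1).

**Step 4: the classical limit.** By (1), evaluation is an injection
$$\bigoplus_{\lambda\in\Pi}\mathcal V^\lambda_{\mathbf A}\otimes_{\mathbf A}H_{\lambda,\mathbf A}\longrightarrow\mathcal F_{\mathbf A}.$$
By $(\dagger)$, the image in $P$ of the summand for $\lambda$ is the span of all $F_{i_1}\cdots F_{i_k}\bar H_\lambda$. This span is $V^\lambda\otimes V_G(\lambda)$. So the map is onto modulo $\mathfrak m$, and it is bijective by Nakayama's lemma on each weight space. With the signs from $(\dagger)$, its reduction is exactly (2.4).

Another choice of signs changes neither the graded invariant subspaces nor the highest weight vectors. So $\overline{\mathcal V^\lambda_{\mathbf A}}$ remains simple, of highest weight $\mathrm{wt}(d(\lambda))$. The Chevalley relations alone determine such a module, so it is again $V^\lambda$. This proves (2).

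**Step 5: independence of $\epsilon$.** Let $\epsilon,\epsilon'$ be two parity sequences that admit $\lambda$. The Fock space of their concatenation is $\mathcal F(\epsilon)\otimes\mathcal F(\epsilon')$. Padding matrices with zero columns embeds both factors in it as $\mathcal B$-modules, compatibly with lattices.

The two modules $H_\lambda$ thus become simple submodules with isomorphic reductions. By $(\ddagger)$ for the concatenation, they are isomorphic. This completes (4).

**Step 6: restriction to $\mathbf U^\imath$.** If $\lambda$ is not exceptional, then $\bar H_\lambda$ is simple over $\mathfrak k$, and Lemma 5 applies.

Suppose that $G=O_{2m}$ and $\lambda_1'=m$. By Step 5 we may take $\epsilon=(1^n)$ with $n\ge\lambda_1$. Then $H_\lambda\subset\mathcal F_{\lambda'}$. It occurs there exactly once, by (5.1), because the highest weight space of $\mathcal V^\lambda$ is a line.

On the first column,
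$$B_j=x_{j+1}\partial_j-x_j\partial_{j+1},$$
and this matrix does not depend on $q$. So the first tensor factor of $\mathcal F_{\lambda'}$ is $\mathbb K\otimes\bigwedge^m\mathbb C^{2m}$, with $B_j$ and $\sigma$ acting classically.

Let $J$ act as the Hodge star on this factor, scaled so that $J^2=1$, and as the identity on the other columns. Then $J$ preserves the lattice and anticommutes with $\sigma$. It commutes with $\mathbf U^\imath$ by (2.3).

Hence $JH_\lambda$ is a $\mathcal B$-submodule with reduction $V_G(\lambda)\otimes\det\cong V_G(\lambda)$. By Lemma 5 and $(\ddagger)$ it is isomorphic to $H_\lambda$. By multiplicity one it equals $H_\lambda$.

The two eigenspaces of $J$ in $H_\lambda$ are $\mathbf U^\imath$-submodules, and both are nonzero because $\sigma$ exchanges them. Their reductions lie in different eigenspaces of $\bar J$, so they are the two simple $\mathfrak k$-summands of $V_G(\lambda)$. Lemma 5 now proves (3). ∎

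## 6. The relations of type C

It remains to check that Case 3 defines a $\mathcal U$-module. Lemmas 1 and 4 are identities between explicit operators, so we may use them.

Besides the Chevalley and type $A$ relations, $\mathcal U_C(\epsilon)$ has the following relations, for $y=e$ and for $y=f$:

- (S0) $[y_0,y_j]=0$ for $j\ge2$.
- (S1) $y_0^2y_1-(q^2+q^{-2})y_0y_1y_0+y_1y_0^2=0$.
- (S2) $y_1^3y_0-[3]y_1^2y_0y_1+[3]y_1y_0y_1^2-y_0y_1^3=0$ if $\epsilon_1=\epsilon_2$.
- (S3) $[[[[y_2,y_1]_{q_2},y_0]_{q_1^2},[y_2,y_1]_{q_2}],y_1]=0$ if $\epsilon_1\ne\epsilon_2\ne\epsilon_3$.
- (S4) $[[[[[[y_3,y_2]_{q_3},y_1]_{q_2},y_0]_{q_1^2},y_1]_{q_1},y_2]_{q_2},y_1]=0$ if $\epsilon_1\ne\epsilon_2=\epsilon_3$.

**The short relations.** By the coproduct, it suffices to check these on one block, where $0\le d_1\le2$. The torus relations are clear. The operators $e_0,f_0$ involve only the first column, so they commute with $e_j,f_j$ for $j\ge2$. Also $[e_0,f_0]=d_1-1$ and $k_0=q^{2(d_1-1)}$, as required.

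Every monomial in $[e_0,f_1]$, $[e_1,f_0]$ and (S1) changes $d_1$ by $\pm3$, so it vanishes. The same argument with $d_2$ proves (S2).

**The long relations.** We prove (S3) and (S4) on all of $\mathcal F$, in both Cases 1 and 3.

By Lemma 1 and the symmetry of $\mathbf q$, the adjoint of a word in the $e_i$ is the reversed word in the $f_i$, times an invertible factor independent of the order of the letters. Reversing a nested bracket inverts its parameters, up to a nonzero scalar. So it suffices to treat $y=f$ with parameters $p_t$, where either $p_t=q_t$ for all $t$ or $p_t=q_t^{-1}$ for all $t$.

We use two formal identities, the second of which requires $ay=ya$:
$$[a,bb']_{cc'}=[a,b]_cb'+c\,b[a,b']_{c'},\qquad [[a,b]_c,y]_{c'}=[a,[b,y]_{c'}]_c. \tag{6.1}$$
We also use the type $A$ identity
$$[f_i,[f_{i+1},[f_i,f_{i-1}]_{p_i}]_{p_{i+1}}]=0\qquad(2\le i\le n-2). \tag{6.2}$$
If $\epsilon_i\ne\epsilon_{i+1}$, then $f_i^2=0$ and (6.2) expands to the quartic defining relation of type $A$. Otherwise it follows by substituting the cubic Serre relations $f_iyf_i=(f_i^2y+yf_i^2)/(p_i+p_i^{-1})$ for $y=f_{i\pm1}$.

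Let $\mathcal L_1=\mathcal L_1'$ be the span of the operators $L_s$, and put
$$\mathcal L_{t+1}=[f_t,\mathcal L_t]_{p_t},\qquad \mathcal L'_{t+1}=[\mathcal L'_t,f_t]_{p_t}.$$

*Claim: $f_1$ commutes with $\mathcal L_3$, $\mathcal L_3'$ and $\mathcal L_4$, and $f_2$ commutes with $\mathcal L_4$.*

Adjoin a column numbered $0$ on the left. By (4.1), the new type $A$ generator is $\sum_sY_{s0}L_s$, and the $Y_{s0}$ are linearly independent. So (6.2) also holds for $i=1$, with any $L_s$ in place of $f_{i-1}$. Using both choices of parameters, $f_1$ commutes with $\mathcal L_3$ and $\mathcal L_3'$, and hence with $\mathcal L_4$. Finally, $\mathcal L_4=[[f_3,[f_2,f_1]_{p_2}]_{p_3},\mathcal L_1]_{p_1}$ commutes with $f_2$ by (6.2). This proves the claim.

Write $\mathcal M\circ\mathcal N=\mathcal{MN}+\mathcal{NM}$. By Lemma 4, $f_0\in\mathcal L_1\circ\mathcal L_1$.

*Proof of (S4).* By (6.1), the three innermost brackets give
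$$[f_3,[f_2,[f_1,f_0]_{p_1^2}]_{p_2}]_{p_3}\in\mathcal L_4\circ\mathcal L_1 .$$
By the claim, the next two brackets carry this into $\mathcal L_4\circ\mathcal L_2'$ and then into $\mathcal L_4\circ\mathcal L_3'$. The last space commutes with $f_1$.

*Proof of (S3).* Put $g=[f_2,f_1]_{p_2}$, so that $[g,\mathcal L_1]_{p_1}=\mathcal L_3$. Here $f_2^2=0$ and $p_1p_2=-1$. So $f_2y=p_1^{-1}yf_2$ for $y\in\mathcal L_3$, and by the claim $[g,\mathcal L_3]_{p_1^{-1}}=0$. Now (6.1) gives
$$[g,f_0]_{p_1^2}\in\mathcal L_3\circ\mathcal L_1,\qquad [g,\mathcal L_3\circ\mathcal L_1]\subset\mathcal L_3\circ\mathcal L_3 .$$
The last space commutes with $f_1$. ∎
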